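\documentclass[11pt,a4paper]{article}
\usepackage[text={16.5cm,23.0cm},centering]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\bbC}{\mathbb{C}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\ct}{ct}

\begin{document}

\title{Volumes of lightlike and ideal tetrahedra via null coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the Meusburger--Scarinci formula for the volume of a tetrahedron with lightlike faces in 3d anti-de Sitter, de Sitter or Minkowski space. In suitable null coordinates $u,v$, the directions at a vertex of the tetrahedron fill a rectangle, and the distance to the opposite face is $u+v$. The volume is therefore the integral of a function of $u+v$ over a rectangle, and the formula follows by integrating a second derivative. The same substitution yields their formula for the volume of a generalized ideal tetrahedron.
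\end{abstract}

\setlength{\parindent}{0pt}
\setlength{\parskip}{6pt plus 2pt minus 1pt}

\section{Introduction}

\paragraph{Ideal tetrahedra}
The Milnor--Lobachevsky formula \cite{Mi} writes the volume of an ideal hyperbolic tetrahedron as a sum of three terms, one for each dihedral angle. Danciger \cite{Da} extended the notion of an ideal tetrahedron to a family of spaces $\Y_\Lambda$, which are anti-de Sitter, half-pipe and hyperbolic space for $\Lambda=-1,0,1$. Meusburger and Scarinci \cite[Theorem 5.1]{MS} showed that such a tetrahedron $I$, with generalized dihedral angles $\alpha,\beta$ and $\gamma=-\alpha-\beta$, has volume
\begin{align}\label{eq:ideal}
\vol(I)=\frac12\Big(\Cl_\Lambda(2\alpha)+\Cl_\Lambda(2\beta)+\Cl_\Lambda(2\gamma)\Big),
\qquad \Cl_\Lambda(x)=-\int_0^x\log\big|2s(\tfrac\theta2)\big|\,d\theta.
\end{align}
Here $s(\theta)$ stands for $\sinh\theta$, $\theta$, $\sin\theta$ if $\Lambda=-1,0,1$.

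\paragraph{Lightlike tetrahedra}
The same article introduces the projective duals of ideal tetrahedra. They have four lightlike faces and lie in the Lorentzian space $\X_\Lambda$ of curvature $\Lambda$. Its principal volume result, \cite[Theorem 5.2]{MS}, states that a lightlike tetrahedron $L$ with edge lengths $\alpha,\beta$ and $-\gamma=\alpha+\beta$ has volume
\begin{align}\label{eq:light}
\vol(L)=\begin{cases}
\displaystyle\frac1\Lambda\sum_{\theta=\alpha,\beta,\gamma}\Big(\frac12\Cl_\Lambda(2\theta)+\theta\log|s(\theta)|\Big), &\Lambda=\pm1,\\[3ex]
-\frac13\alpha\beta\gamma, &\Lambda=0.
\end{cases}
\end{align}
The proof in \cite{MS}, which is the only one we know of, integrates in polar coordinates around a vertex. With the angular coordinates used there, the distance to the opposite face is an inverse cotangent of a trigonometric quotient. The integration then takes a complicated antiderivative and several further substitutions, and the three-term structure of \eqref{eq:light} emerges only after cancellations at the end. The Schl\"afli formula of Su\'arez-Peir\'o \cite{SP} offers no immediate shortcut, because lightlike faces do not have finite dihedral angles. This leads to the following

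{\bf Question:} Are there coordinates on $L$ in which the structure of \eqref{eq:light} is visible from the outset?

\paragraph{Volumes as integrals over a rectangle}
We show that there are. The spacelike directions at a vertex of $L$ form a 2d de Sitter space. It has null coordinates $u,v$ in which the directions pointing into $L$ are those with $0<u<\alpha$ and $0<v<\beta$, and in which \emph{the distance to the opposite face is $u+v$} (Proposition \ref{prop:lpar}). For all three values of $\Lambda$ this gives
\begin{align}\label{eq:triple}
\vol(L)=\int_0^\alpha\! du\int_0^\beta\! dv\int_0^{u+v}\! dr\;\frac{2s(r)^2}{s(u+v)^2}.
\end{align}
The integral of a function $F''(u+v)$ over this rectangle is $F(\alpha+\beta)-F(\alpha)-F(\beta)+F(0)$, which accounts for the three terms in \eqref{eq:light} (Theorem \ref{thm:light}). The same substitution turns $\vol(I)$ into the integral of a generalized cotangent of $u+v$ over the same rectangle (Theorem \ref{thm:ideal}).

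We start from the definitions of the tetrahedra and use no result of \cite{MS}. In particular, we derive the normal forms and the relations between the edge lengths. The proof of \eqref{eq:light} consists of Sections \ref{sec:trig}, \ref{sec:X}, \ref{sec:L} and \ref{sec:volL}, and does not depend on the material on ideal tetrahedra.

\paragraph{Earlier work}
The two formulas, the notion of a lightlike tetrahedron and the use of polar coordinates at a vertex are due to \cite{MS}. The half-space computation for ideal tetrahedra follows the pattern of \cite{Mi,MS}, and their normal form goes back to \cite{Da}. Normalizing a simplex by its Gram matrix is standard, see \cite{Le} for a recent account in indefinite signature. Null coordinates on 2d de Sitter space are also classical. They are the endpoint coordinates on the space of geodesics of $\mathbb H^2$, and the area element is the Liouville measure \cite{Bo,CLMS}. Integrals against this measure over rectangles underlie Bridgeman's dilogarithm identities \cite{Br}. Polytopes with lightlike faces in 4d Minkowski space were studied by Neiman \cite{Ne}. Our contribution is to adapt the null coordinates to the fourth face of $L$, which produces \eqref{eq:triple}.

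{\setlength{\parskip}{0pt}\tableofcontents}

\section{The 3d geometries and their coordinates}

Throughout, $\Lambda\in\{-1,0,1\}$ is fixed.

\subsection{Generalized trigonometric functions}\label{sec:trig}

We set $c=s'$ and $\ct=c/s$, so that $c^2+\Lambda s^2=1$, $c'=-\Lambda s$ and $\ct'=-1/s^2$. Let $J=(0,\pi)$ for $\Lambda=1$ and $J=(0,\infty)$ otherwise. Then $\ct$ is a decreasing diffeomorphism from $J$ onto $(1,\infty)$, $(0,\infty)$, $\R$ for $\Lambda=-1,0,1$, respectively.

The basic substitution of this article is $p=\ct(u)$, $q=\ct(v)$. By the addition formulas, it satisfies
\begin{align}\label{eq:sub}
p+q=\frac{s(u+v)}{s(u)s(v)},\qquad
\frac{pq-\Lambda}{p+q}=\ct(u+v),\qquad
\frac{dp\,dq}{(p+q)^2}=\frac{du\,dv}{s(u+v)^2}.
\end{align}
We call a pair $\alpha,\beta\in J$ \emph{admissible} if $\alpha+\beta\in J$, and we always write
\[
a=\ct(\alpha),\qquad b=\ct(\beta),\qquad R=(0,\alpha)\times(0,\beta).
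\]
By the first identity in \eqref{eq:sub}, admissibility is equivalent to $a+b>0$. The substitution maps the rectangle $R$ diffeomorphically onto the quadrant $p>a$, $q>b$.

\subsection{The Lorentzian spaces $\X_\Lambda$}\label{sec:X}

\paragraph{Projective model}
Let $\R^{1,2}$ be Minkowski space with its bilinear form $\langle\cdot,\cdot\rangle$ of signature $(-,+,+)$. For $x=(\sigma,X)\in\R\oplus\R^{1,2}$ put $Q(x)=\sigma^2+\Lambda\langle X,X\rangle$. Then
\[
\X_\Lambda=\{Q>0\}/\R^\times=\{Q=1\}/\{\pm1\},
\]
with the metric induced on $\{Q=1\}$ by $\Lambda\,d\sigma^2+\langle dX,dX\rangle$. This is anti-de Sitter, Minkowski and de Sitter space for $\Lambda=-1,0,1$. Its isometry group is transitive. The tangent space at $o=(1,0)$ is $\R^{1,2}$, and every linear isometry of $\R^{1,2}$ acts on $\X_\Lambda$ and fixes $o$.

Geodesic planes come from linear hyperplanes. One that misses $o$ has an equation $\sigma=\langle N,X\rangle$ and normal vector $(-\Lambda,N)$. Hence
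\begin{align}\label{eq:null}
\text{the plane }\sigma=\langle N,X\rangle\text{ is lightlike}\quad\Longleftrightarrow\quad\langle N,N\rangle=-\Lambda.
\end{align}
For a spacelike unit vector $X$ and $r\in J$, the point at arc length $r$ on the geodesic from $o$ in direction $X$ is $(c(r),s(r)X)$. It is a positive multiple of $(\ct(r),X)$. In these polar coordinates the metric is
\begin{align}\label{eq:polar}
dr^2+s(r)^2\langle dX,dX\rangle.
\end{align}

\paragraph{Null coordinates}
We realize $\R^{1,2}$ as the space of real polynomials $f=f_0+f_1\tau+f_2\tau^2$, with the discriminant as quadratic form:
\[
\langle f,f\rangle=f_1^2-4f_0f_2,\qquad \langle f,g\rangle=f_1g_1-2f_0g_2-2f_2g_0.
\]
The roots of a polynomial are then null coordinates on the unit spacelike vectors.

\begin{lemma}\label{lem:E}
For $p+q>0$, the polynomial $E(p,q)=\dfrac{(\tau+p)(q-\tau)}{p+q}$ satisfies
\[
\langle E,E\rangle=1,\qquad \langle dE,dE\rangle=-\frac{4\,dp\,dq}{(p+q)^2}.
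\]
\end{lemma}

\begin{proof}
The numerator of $E$ has discriminant $(p+q)^2$. The derivatives $\partial_pE=(\tau-q)^2/(p+q)^2$ and $\partial_qE=(\tau+p)^2/(p+q)^2$ have discriminant zero, and $\langle(\tau-q)^2,(\tau+p)^2\rangle=-2(p+q)^2$.
\end{proof}

\subsection{The dual spaces $\Y_\Lambda$}\label{sec:Y}

Let $\bbC_\Lambda$ be the algebra of numbers $\zeta=\xi+\ell\eta$ with $\xi,\eta\in\R$ and $\ell^2=-\Lambda$. We write $\bar\zeta=\xi-\ell\eta$, $|\zeta|^2=\xi^2+\Lambda\eta^2$ and $e^{\ell\theta}=c(\theta)+\ell s(\theta)$. For $y=(m,n,\zeta)\in\R^2\oplus\bbC_\Lambda$ put
\[
D(y)=mn-|\zeta|^2,\qquad B(y,y')=D(y+y')-D(y)-D(y').
\]
Then $\Y_\Lambda=\{D>0\}/\R^\times$, and its ideal boundary is given by $D=0$. Its isometries come from the linear maps that preserve $D$ and, if $\Lambda=0$, send $e=(0,0,\ell)$ to $\pm e$. The ideal points $\hat\infty=(1,0,0)$ and $\hat\zeta=(|\zeta|^2,1,\zeta)$ satisfy
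\begin{align}\label{eq:B}
B(\hat\infty,\hat\zeta)=1,\qquad B(\hat\zeta_1,\hat\zeta_2)=|\zeta_1-\zeta_2|^2.
\end{align}
In the half-space coordinates $y=t^{-1}(t^2+|\zeta|^2,1,\zeta)$, $t>0$, the volume element is
\begin{align}\label{eq:dvolY}
d\vol=t^{-3}\,dt\,d\xi\,d\eta.
\end{align}
It is invariant, because isometries have determinant $\pm1$ and the Lebesgue measure at the point $\rho y$ is $2\rho^3d\rho\,d\vol$. For $\Lambda=\pm1$ it is the volume element of the metric $t^{-2}(dt^2+d\xi^2+\Lambda\,d\eta^2)$, and for $\Lambda=0$ its normalization is that of \cite{MS}.

\section{Parametrizations of the tetrahedra}

By a tetrahedron we mean the projection of a convex cone spanned by four linearly independent vectors. We write $e_{ij}$ for the edge joining the $i$th and $j$th vertex.

\subsection{Lightlike tetrahedra}\label{sec:L}

We work with the class of tetrahedra from \cite[Definition 4.1]{MS}.

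\begin{definition}\label{def:L}
A tetrahedron contained in $\X_\Lambda$ is lightlike if its faces lie in lightlike planes and every geodesic from a vertex into its interior is spacelike.
\end{definition}

The three faces at a vertex fix the Gram matrix of the edge directions there. This leads to a normal form.

\begin{proposition}\label{prop:lnormal}
For every lightlike tetrahedron $L$ there is an admissible pair $\alpha,\beta$ such that, up to an isometry, $L$ is the projection of
\[
C=\big\{(\sigma,f)\mid f\in K,\ \sigma\geq f_0+\Lambda f_2\big\},
\]
where $K\subset\R^{1,2}$ is the convex cone spanned by the unit vectors
\begin{align}\label{eq:Xi}
X_1=\tau+a,\qquad X_2=b-\tau,\qquad X_3=E(a,b).
\end{align}
\end{proposition}

\begin{proof}
We may assume that the cone $C$ of $L$ is spanned by $x_4=o$ and $x_i=(a_i,X_i)$ for $i=1,2,3$. The vectors $X_i$ are a basis of $\R^{1,2}$. If $K$ is the cone they span and $N$ is defined by $\langle N,X_i\rangle=a_i$, then
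\[
C=\{(\sigma,X)\mid X\in K,\ \sigma\geq\langle N,X\rangle\}.
\]
Each $X_i$ lies in two distinct lightlike planes of $\R^{1,2}$ and is therefore spacelike. We rescale $x_i$ by a positive factor so that $\langle X_i,X_i\rangle=1$.

Since $X_i$ and $X_j$ span a lightlike plane, $\epsilon_{ij}=\langle X_i,X_j\rangle$ equals $\pm1$. The Gram determinant $2(\epsilon_{12}\epsilon_{13}\epsilon_{23}-1)$ is nonzero, so either one or all three of these signs are negative. If all three were, $X_1+X_2+X_3$ would be a timelike direction into the interior of $L$. After relabeling we thus have
\begin{align}\label{eq:gram}
\epsilon_{12}=-1,\qquad\epsilon_{13}=\epsilon_{23}=1.
\end{align}

Next we use that $Q>0$ on $C\setminus\{0\}$. Applied to $(\sigma,X_i)$, this gives $\sigma^2+\Lambda>0$ for all $\sigma\geq a_i$, and hence $a_i\in\ct(J)$. Write $a_1=a=\ct(\alpha)$ and $a_2=b=\ct(\beta)$. By \eqref{eq:gram}, $Q$ vanishes on $(0,X_1+X_2)$. So this vector is not in $C$, which means that $a+b>0$. Thus $\alpha,\beta$ is admissible.

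The polynomials \eqref{eq:Xi} are unit vectors with the products \eqref{eq:gram}. After a linear isometry of $\R^{1,2}$ we may therefore take them to be our $X_i$. The conditions $\langle N,\tau+a\rangle=a$ and $\langle N,b-\tau\rangle=b$ then say that $\langle N,1\rangle=1$ and $\langle N,\tau\rangle=0$, so that $N=N_0-\frac12\tau^2$ for some $N_0\in\R$. The fourth face is lightlike, and \eqref{eq:null} gives $2N_0=\langle N,N\rangle=-\Lambda$. Hence $\langle N,f\rangle=f_0+\Lambda f_2$.
\end{proof}

We now describe $L$ in polar coordinates at $o$, using $u$ and $v$ as the angular variables.

\begin{proposition}\label{prop:lpar}
Let $L$ be as in Proposition \ref{prop:lnormal}. The map
\[
(r,u,v)\mapsto\Big(c(r),\,s(r)\,E\big(\ct(u),\ct(v)\big)\Big),\qquad (u,v)\in R,\quad 0<r<u+v,
\]
is a diffeomorphism onto the interior of $L$. In these coordinates the metric is
\begin{align}\label{eq:metric}
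dr^2-\frac{4s(r)^2}{s(u+v)^2}\,du\,dv.
\end{align}
\end{proposition}

\begin{proof}
For $f=\lambda_1X_1+\lambda_2X_2+\lambda_3X_3$ we have
\begin{align}\label{eq:faces}
f(b)=(a+b)\lambda_1,\qquad f(-a)=(a+b)\lambda_2,\qquad f_2=-\frac{\lambda_3}{a+b}.
\end{align}
So the interior of $K$ consists of the quadratic polynomials with $f_2<0$ that are positive at $-a$ and at $b$. As $-a<b$, these are the polynomials with $f_2<0$ that have one root $-p<-a$ and one root $q>b$. In other words, they are the positive multiples of $E(p,q)$ with $p=\ct(u)$, $q=\ct(v)$ and $(u,v)\in R$.

For $f=E(p,q)$, the second identity in \eqref{eq:sub} gives
\[
f_0+\Lambda f_2=\frac{pq-\Lambda}{p+q}=\ct(u+v).
\]
Each interior ray of $C$ therefore contains exactly one vector $(\sigma,E(p,q))$, and the only condition on $\sigma$ is $\sigma>\ct(u+v)$. Equivalently, $\sigma=\ct(r)$ with $0<r<u+v$. This proves that the map is a bijection. Formula \eqref{eq:metric} follows from \eqref{eq:polar}, Lemma \ref{lem:E} and the third identity in \eqref{eq:sub}. As \eqref{eq:metric} is non-degenerate, the map is a diffeomorphism.
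\end{proof}

It remains to identify the parameters $\alpha$ and $\beta$.

\begin{corollary}\label{cor:edges}
The edges $e_{14},e_{23}$ of $L$ have length $\alpha$, the edges $e_{24},e_{13}$ have length $\beta$, and the edges $e_{34},e_{12}$ have length $\alpha+\beta$.
\end{corollary}

\begin{proof}
For the edges at $x_4=o$, this follows from $x_1=(\ct(\alpha),X_1)$, $x_2=(\ct(\beta),X_2)$ and $x_3=(\ct(\alpha+\beta),X_3)$. The opposite face is obtained by setting $r=u+v$, which gives
\[
P(u,v)=\Big(c(u+v),\ \big(s(u)\tau+c(u)\big)\big(c(v)-s(v)\tau\big)\Big).
\]
This map is smooth on the closure of $R$, and by \eqref{eq:metric} it pulls the metric back to $(du+dv)^2-4\,du\,dv=(du-dv)^2$. So the sides of $R$ are traversed at unit speed. By \eqref{eq:faces}, the side $u=\alpha$ parametrizes $e_{13}$ and the side $v=\beta$ parametrizes $e_{23}$. Since $P(0,v)=P(-v,0)$, the other two sides combine to the parametrization $P(u,0)$, $-\beta\leq u\leq\alpha$, of $e_{12}$.
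\end{proof}

\subsection{Ideal tetrahedra}\label{sec:I}

\begin{definition}
A tetrahedron in the closure of $\Y_\Lambda$ is ideal if its vertices lie on the ideal boundary and its faces are spacelike, that is, $D$ has signature $(+,-,-)$ on the span of any three vertices.
\end{definition}

For an admissible pair $\alpha,\beta$, let $I(\alpha,\beta)$ be the tetrahedron spanned by $\hat\infty,\hat0,\hat1$ and $\hat w$, where
\[
w=\frac{a+\ell}{a+b}.
\]
The similarity $\zeta\mapsto(\bar\zeta-\bar w)/(1-\bar w)$ extends to an isometry and sends $w,1,0$ to $0,1,z$ with
\[
z=\frac{a-\ell}{-b-\ell}=-\frac{s(\beta)}{s(\alpha)}\,e^{\ell\gamma},\qquad\gamma=-\alpha-\beta.
\]
This is the expression for the cross-ratio by which the generalized dihedral angles $\alpha,\beta,\gamma$ are defined in \cite[Section 4.2]{MS}. So $I(\alpha,\beta)$ is the ideal tetrahedron with these angles.

\begin{proposition}\label{prop:inormal}
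Every ideal tetrahedron is isometric to $I(\alpha,\beta)$ for some admissible pair $\alpha,\beta$.
\end{proposition}

\begin{proof}
Let $y_1,\dots,y_4$ span its cone. For $i\neq j$ we have $B(y_i,y_j)=D(y_i+y_j)\geq0$, and equality is impossible because the faces are spacelike. Rescale $y_2,y_3,y_4$ so that $B(y_1,y_i)=1$ for $i=2,3,4$, and relabel them so that $B(y_2,y_3)$ is the largest of their three mutual products. Multiplying $y_1$ by a positive constant and dividing the other vectors by it, we also achieve $B(y_2,y_3)=1$.

By \eqref{eq:B}, the vectors $y_1,y_2,y_3$ now have the same Gram matrix as $\hat\infty,\hat0,\hat1$. Their orthogonal complement is spanned by a vector $e'$ with $D(e')=-\Lambda$, where we take $e'=e$ if $\Lambda=0$. For either sign, $(y_1,y_2,y_3,\pm e')\mapsto(\hat\infty,\hat0,\hat1,e)$ defines an isometry. It sends $y_4$ to some $\hat w$ with $w=\xi+\ell\eta$ and $\eta\neq0$, and we choose the sign so that $\eta>0$.

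By our labeling, $|w|^2$ and $|1-w|^2$ lie in $(0,1]$. Their difference is $2\xi-1$, so $0<\xi<1$. Hence $a=\xi/\eta$ and $b=(1-\xi)/\eta$ are positive and satisfy $a^2+\Lambda>0$ and $b^2+\Lambda>0$. They are therefore the values of $\ct$ at an admissible pair, and $w=(a+\ell)/(a+b)$.
\end{proof}

The rectangle $R$ now parametrizes the triangle with vertices $0,1,w$. In the hyperbolic case, $u$ and $v$ are the base angles of the triangle $0,1,\zeta$.

\begin{proposition}\label{prop:ipar}
In half-space coordinates, the interior of $I(\alpha,\beta)$ is given by
\[
\zeta=\frac{p+\ell}{p+q},\qquad t^2>\frac{\ct(u+v)-\ct(\alpha+\beta)}{p+q},
\]
where $p=\ct(u)$, $q=\ct(v)$ and $(u,v)\in R$. Moreover, $d\xi\,d\eta=(p+q)^{-3}\,dp\,dq$.
\end{proposition}

\begin{proof}
The vector $(t^2+|\zeta|^2,1,\zeta)$ is in the interior of the cone if and only if $\zeta$ is in the open triangle with vertices $0,1,w$ and $t^2+|\zeta|^2>h(\zeta)$. Here $h$ is the affine function that agrees with $|\zeta|^2$ at these vertices, so $h=\xi-\kappa\eta$ for some $\kappa\in\R$. With $p=\xi/\eta$ and $q=(1-\xi)/\eta$, the triangle becomes the quadrant $p>a$, $q>b$. We have $\eta=1/(p+q)$ and $\xi=p\eta$, which gives the area element. Finally, \eqref{eq:sub} yields
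\[
h-|\zeta|^2=\xi(1-\xi)-\Lambda\eta^2-\kappa\eta=\eta\,\big(\ct(u+v)-\kappa\big).
\]
This vanishes at $\zeta=w$, so $\kappa=\ct(\alpha+\beta)$.
\end{proof}

\section{The volume formulas}

Both volumes are now integrals over $R$ of a function of $u+v$. We use that $\Cl_\Lambda$ is odd and that $\frac12\Cl_\Lambda(2\theta)$ has derivative $-\log|2s(\theta)|$.

\subsection{Volumes of ideal tetrahedra}

\begin{theorem}\label{thm:ideal}
An ideal tetrahedron $I\subset\Y_\Lambda$ with generalized dihedral angles $\alpha,\beta>0$ and $\gamma=-\alpha-\beta$ has volume
\[
\vol(I)=\iint_R\ct(u+v)\,du\,dv=\frac12\Big(\Cl_\Lambda(2\alpha)+\Cl_\Lambda(2\beta)+\Cl_\Lambda(2\gamma)\Big).
\]
\end{theorem}

\begin{proof}
We may take $I=I(\alpha,\beta)$. Put $\delta=\alpha+\beta$. Integrating \eqref{eq:dvolY} over $t$ with Proposition \ref{prop:ipar}, and then using \eqref{eq:sub}, we get
\[
\vol(I)=\frac12\iint_R\frac{du\,dv}{s(u+v)^2\big(\ct(u+v)-\ct(\delta)\big)}
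=\frac12\iint_R\Big(\ct(u+v)+\ct(\delta-u-v)\Big)\,du\,dv.
\]
The two integrands agree because both equal $s(\delta)/\big(s(u+v)s(\delta-u-v)\big)$. The function $\ct(u+v)$ is integrable on $R$, and the reflection $(u,v)\mapsto(\alpha-u,\beta-v)$ exchanges the two summands. This proves the first equality. Integration over $v$ gives
\[
\vol(I)=\int_0^\alpha\Big(\log|2s(u+\beta)|-\log|2s(u)|\Big)\,du
=\frac12\Big(\Cl_\Lambda(2\alpha)+\Cl_\Lambda(2\beta)-\Cl_\Lambda(2\delta)\Big).\qedhere
\]
\end{proof}

\subsection{Volumes of lightlike tetrahedra}\label{sec:volL}

\begin{theorem}\label{thm:light}
Every lightlike tetrahedron $L\subset\X_\Lambda$ has edge lengths $\alpha$, $\beta$ and $-\gamma=\alpha+\beta$ for an admissible pair $\alpha,\beta$, and its volume is
\begin{align*}
\vol(L)&=\frac1{2\Lambda}\Big(\Cl_\Lambda(2\alpha)+\Cl_\Lambda(2\beta)+\Cl_\Lambda(2\gamma)\Big)\\
&\quad+\frac1\Lambda\Big(\alpha\log|s(\alpha)|+\beta\log|s(\beta)|+\gamma\log|s(\gamma)|\Big) &&\text{for }\Lambda=\pm1,\\
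\vol(L)&=-\frac13\alpha\beta\gamma &&\text{for }\Lambda=0.
\end{align*}
\end{theorem}

\begin{proof}
The edge lengths are given by Proposition \ref{prop:lnormal} and Corollary \ref{cor:edges}. The metric \eqref{eq:metric} has volume element $2s(r)^2s(u+v)^{-2}\,dr\,du\,dv$, so Proposition \ref{prop:lpar} gives
\begin{align}\label{eq:k}
\vol(L)=\iint_Rk(u+v)\,du\,dv,\qquad k(\theta)=\frac2{s(\theta)^2}\int_0^\theta s(r)^2\,dr.
\end{align}
For $\Lambda=0$ we have $k(\theta)=\frac23\theta$ and hence $\vol(L)=\frac13\alpha\beta(\alpha+\beta)$.

For $\Lambda=\pm1$, consider the odd function
\[
F(\theta)=\tfrac12\Cl_\Lambda(2\theta)+\theta\log|2s(\theta)|.
\]
Its derivative $F'(\theta)=\theta\ct(\theta)$ is smooth on $[0,\alpha+\beta]$. Since $\theta-s(\theta)c(\theta)$ has derivative $2\Lambda s(\theta)^2$,
\[
F''(\theta)=-\frac{\theta-s(\theta)c(\theta)}{s(\theta)^2}=-\Lambda k(\theta).
\]
Therefore
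\[
\Lambda\vol(L)=-\iint_RF''(u+v)\,du\,dv=F(\alpha)+F(\beta)-F(\alpha+\beta)=F(\alpha)+F(\beta)+F(\gamma).
\]
The terms containing $\log2$ cancel because $\alpha+\beta+\gamma=0$.
\end{proof}

\begin{remark}
Formula \eqref{eq:k} has a positive integrand and involves no division by $\Lambda$. It shows that $\vol(L)$ is strictly increasing in $\alpha$ and in $\beta$. If $\Lambda$ is treated as a real parameter, with $s(\theta)=\sin(\sqrt\Lambda\,\theta)/\sqrt\Lambda$, it also shows that the volume tends to its Minkowski value as $\Lambda\to0$.
\end{remark}

\end{document}
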